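# Complete intersection theorems for set partitions and weighted set systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest size of a $t$-intersecting family of partitions of an $n$-set into $k$ blocks whenever $2n\ge 3k-t$. We also determine the largest size of a non-trivial $t$-intersecting family of unrestricted partitions for all $n\ge t+3$, which Ku and Wong had done for large $n$. Both results rest on an extension of the Ahlswede–Khachatrian theorem to a wide class of size-dependent weights. The class includes all non-increasing weights and all weights supported on sizes below $(n+t)/2$. The argument also gives a short new proof of the Ahlswede–Khachatrian bound.

## 1. Introduction

A family of sets is *$t$-intersecting* if any two members, not necessarily distinct, share at least $t$ elements. The Complete Intersection Theorem of Ahlswede and Khachatrian [2] says that a largest $t$-intersecting family of $k$-subsets of $[n]$ is found inside one of the *Frankl families*
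$$\mathcal A_r=\{A\subseteq[n]:|A\cap[t+2r]|\ge t+r\},\qquad 0\le r\le (n-t)/2 .$$

A family of partitions is $t$-intersecting if any two members share at least $t$ blocks. Let $\Pi(n)$ be the set of partitions of $[n]$, and $\Pi(n,k)$ the set of those with $k$ blocks. Their sizes are the Bell number $B_n$ and the Stirling number $S(n,k)$. Put $\sigma(P)=\{x:\{x\}\in P\}$ and
$$\mathcal P_r=\{P\in\Pi(n,k):\sigma(P)\in\mathcal A_r\},\qquad \mathcal Q_r=\{P\in\Pi(n):\sigma(P)\in\mathcal A_r\}.$$

### Partitions into $k$ blocks

Let $M(n,k,t)$ be the largest size of a $t$-intersecting family in $\Pi(n,k)$. For $k\ge t+2$, the equality $M(n,k,t)=|\mathcal P_0|=S(n-t,k-t)$ was proved

* by P. L. Erdős and Székely [7] for $n\ge n_0(k)$;
* by Kupavskii [15] for $n\ge\max(48,\,2k\log_2 n)$;
* by Wen and Lv [16] for $n\ge t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big)$.

Wen and Lv also settled the case $k=t+2$. Apart from that case, these results all lie in the range where $\mathcal P_0$ is optimal. For permutations, an analogue of the full Ahlswede–Khachatrian theorem was recently proved for large $n$ [12]. We prove one for $k$-partitions, with no largeness assumption.

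**Theorem 1.** *If $1\le t<k\le n$ and $2n\ge 3k-t$, then $M(n,k,t)=\max_r|\mathcal P_r|$.*

In particular, the problem is solved for every $t$ when $k\le 2n/3$. The hypothesis plays the role of the condition $n>2k-t$ for sets: when it fails, some partitions $t$-intersect every member of $\Pi(n,k)$. It cannot be weakened to $2n\ge 3k-t-1$ (Section 6).

**Corollary 2.** *Let $1\le t<k$. Then $M(n,k,t)=S(n-t,k-t)$ if $n\ge k+(k-t)\ln(t+3)$, and also if $t=1$ and $2n\ge 3k-1$.*

For fixed $t$, this lowers the known threshold from order $k\log k$ to order $k$.

### Weighted set systems

Given $w_0,\dots,w_n\ge0$, put $w(A)=w_{|A|}$ and $w(\mathcal F)=\sum_{A\in\mathcal F}w(A)$. Let $c=n+t-1$. Call $w$ *admissible* if
$$w_i=\theta_i\,w_{c-i}\qquad(c/2<i\le n)$$
for some non-increasing sequence of numbers $\theta_i\in[0,1]$. Non-increasing weights are admissible. So is every weight that vanishes for $i\ge(n+t)/2$, whatever its other values.

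**Theorem 3.** *Let $1\le t\le n$ and let $w$ be admissible. Every $t$-intersecting family $\mathcal F\subseteq2^{[n]}$ satisfies $w(\mathcal F)\le\max_r w(\mathcal A_r)$.*

Known special cases include the Ahlswede–Khachatrian bound and its version for product measures with $p\le1/2$ (see [4, 8]). Another is the conjecture of Ahlswede, Bey, Engel and Khachatrian [1] on sets of size at most $k$, recently proved by Gu and Wu [10].

Katona [11, Open problem 1] asked for the extreme profile vectors of $t$-intersecting families. Theorem 3 shows that on the levels below $(n+t)/2$ only the Frankl families are needed.

**Corollary 4.** *For every $t$-intersecting $\mathcal F\subseteq 2^{[n]}$ there is a probability vector $(\lambda_r)$ such that, simultaneously for all $i<(n+t)/2$,*
$$\Big|\mathcal F\cap\tbinom{[n]}i\Big|\le\sum_r\lambda_r\Big|\mathcal A_r\cap\tbinom{[n]}i\Big|.$$

Indeed, if this failed, a separating hyperplane would give a non-negative weight on these levels that contradicts Theorem 3.

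### The Hilton–Milner problem

A $t$-intersecting family in $\Pi(n)$ is *non-trivial* if fewer than $t$ singletons belong to all its members. Ku and Wong [14] proved that for $n\ge n_0(t)$ the largest such family has size $B_{n-t}-B_{n-t-1}+t$. We remove the assumption on $n$.

**Theorem 5.** *For all $t\ge1$ and $n\ge t+3$, the largest non-trivial $t$-intersecting family in $\Pi(n)$ has size*
$$\max\Big\{B_{n-t}-B_{n-t-1}+t,\ \max_{r\ge1}|\mathcal Q_r|\Big\}.$$

Without the non-triviality condition the maximum is $\max_{r\ge0}|\mathcal Q_r|$. That statement appears in a preprint of Blinovsky [5], and it also follows from Theorem 3 and Lemma 12. The preprint states a non-trivial version too, but its formula, as printed, disagrees with the Ku–Wong theorem for large $n$.

Throughout, we determine maximum sizes and do not classify the extremal families.

## 2. Proof of Theorem 3

The encoding by walks and Lemma 6 are due to Frankl (see [9]). Exchanging two opposite classes of sets is an idea of Ahlswede and Khachatrian [2, 3]. We apply it to single peaks of walks, break ties by area, and finish with a reflection argument.

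For $A\subseteq[n]$ define the walk
$$g_A(j)=2|A\cap[j]|-j-t+1\qquad(0\le j\le n).$$
It starts at $1-t\le0$, has steps $\pm1$, and ends at $2|A|-c$. The value $g_A(t+2r)$ is odd, and it is positive exactly when $A\in\mathcal A_r$.

Call $w$ *strictly admissible* if all $w_i>0$ and the $\theta_i$ are strictly decreasing and less than $1$. Every admissible weight is a limit of such weights, so we assume that $w$ is strictly admissible. Write $v(e)$ for the weight of a set whose walk ends at $e$. Whenever the terms are defined,
$$v(e)\le v(-e)\quad(e\ge0),\qquad v(z+1)\,v(-z+1)<v(z-1)\,v(-z-1)\quad(z\ge1).\tag{1}$$

Call $A$ and $B$ *compatible* if $g_A(j)+g_B(j)>0$ for some $j$. This says that $|A\cap[j]|+|B\cap[j]|\ge j+t$, so it implies $|A\cap B|\ge t$. A family is compatible if any two members, not necessarily distinct, are compatible.

Recall the usual shift: for fixed $i<j$, replace $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already present. Shifts preserve weight and $t$-intersection. Repeating them yields a *shifted* family, that is, one fixed by all shifts.

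**Lemma 6.** *A shifted $t$-intersecting family is compatible.*

*Proof.* Otherwise take incompatible members $A,B$ with $|A\cap B|$ minimal. Then $s(x)=|A\cap[x]|+|B\cap[x]|-x<t$ for all $x$. Let $j=\max(A\cap B)$. If $[j]\subseteq A\cup B$, then $s(j)=|A\cap B|\ge t$, which is false. So there is a largest $i<j$ outside $A\cup B$, and $s(x)<s(j)$ for $i\le x<j$. Replacing $j$ by $i$ in $A$ raises $s$ by one at exactly these $x$. This gives an incompatible pair of members with a smaller intersection. ∎

Say that $A$ has a *peak* at $j\in[n]$ if $j\in A$ and $j+1\notin A$. The *base* of the peak is $g_A(j-1)$. Lowering the peak gives the set
$$A^j=\big((A\setminus\{j\})\cup\{j+1\}\big)\cap[n],$$
whose walk is lower by $2$ at time $j$ and is otherwise unchanged. For a family $\mathcal F$, a time $j\in[n]$ and an integer $z\ne0$, put
$$\mathcal D_{j,z}=\{A\in\mathcal F: A\text{ has a peak at }j\text{ with base }z,\ A^j\notin\mathcal F\},$$
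$$\mathcal F_{j,z}=(\mathcal F\setminus\mathcal D_{j,-z})\cup\{A^j:A\in\mathcal D_{j,z}\}.$$
Call $\mathcal F$ *stable* if all the families $\mathcal D_{j,z}$ with $z\neq0$ are empty.

**Lemma 7.** *If $\mathcal F$ is compatible, so is $\mathcal F_{j,z}$.*

*Proof.* Suppose that $A\in\mathcal D_{j,z}$ and that $A^j$ is incompatible with some $B'\in\mathcal F_{j,z}$. Either $B'=B$ with $B\in\mathcal F\setminus\mathcal D_{j,-z}$, or $B'=B^j$ with $B\in\mathcal D_{j,z}$.

The function $G=g_A+g_B$ is non-positive away from $j$, so $G(j)>0$. Its values are even and its steps are $0$ or $\pm2$. Hence $G(j-1)=0$ and $G(j)=2$, and $G(j+1)=0$ if $j<n$. So $B$ has a peak at $j$ with base $-z$.

Since $z\ne0$, we have $B\notin\mathcal D_{j,z}$. Thus $B'=B\notin\mathcal D_{j,-z}$, which forces $B^j\in\mathcal F$. But $g_A+g_{B^j}=g_{A^j}+g_B\le0$ everywhere, a contradiction. ∎

Define the area $\Phi(\mathcal F)=\sum_{A\in\mathcal F}w(A)\sum_{j}g_A(j)$.

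**Lemma 8.** *In a collection of families, let $\mathcal F$ have maximum weight and, subject to that, minimum area. If every $\mathcal F_{j,z}$ belongs to the collection, then $\mathcal F$ is stable.*

*Proof.* Fix $z\ge1$. If $j<n$, lowering a peak at $j$ preserves size. So $w(\mathcal F_{j,z})+w(\mathcal F_{j,-z})=2w(\mathcal F)$, and both families have maximum weight. Moreover
$$\Phi(\mathcal F_{j,z})+\Phi(\mathcal F_{j,-z})=2\Phi(\mathcal F)-2w(\mathcal D_{j,z}\cup\mathcal D_{j,-z}).$$
Minimality of the area gives $\mathcal D_{j,z}=\mathcal D_{j,-z}=\emptyset$.

Now let $j=n$. If exactly one of $\mathcal D_{n,\pm z}$ is non-empty, then one of $\mathcal F_{n,\pm z}$ is heavier than $\mathcal F$, which is impossible. If both are non-empty, maximality gives
$$v(z-1)|\mathcal D_{n,z}|\le v(-z+1)|\mathcal D_{n,-z}|,\qquad v(-z-1)|\mathcal D_{n,-z}|\le v(z+1)|\mathcal D_{n,z}|.$$
The product of these inequalities contradicts (1). ∎

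**Lemma 9.** *If $\mathcal F$ is compatible and stable, then $w(\mathcal F)\le w(\mathcal A_r)$ for some $r$. If also $\mathcal F\not\subseteq\mathcal A_0$, one can take $r\ge1$.*

*Proof.* Starting from $A\in\mathcal F$, lower peaks with non-zero base for as long as possible. This ends at a member $A^\circ\in\mathcal F$ whose peaks all have base $0$. A positive maximum of a walk occurs at a peak, so $g_{A^\circ}\le1$ everywhere.

For $A,B\in\mathcal F$, compatibility now gives a time $j$ with $g_{A^\circ}(j)=g_{B^\circ}(j)=1$. Such a time has the form $t+2r$ with $r\ge0$. Since $g_A\ge g_{A^\circ}$ and $g_B\ge g_{B^\circ}$, both $A$ and $B$ lie in $\mathcal A_r$.

Thus the sets $R(A)=\{r:A\in\mathcal A_r\}$, for $A\in\mathcal F$, intersect pairwise. By Helly's theorem for intervals, there is an $r$ with $\min R(A)\le r\le\max R(A)$ for all $A\in\mathcal F$. If $r=0$, then $\mathcal F\subseteq\mathcal A_0$. Put $\ell=t+2r$. Then
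$$\text{every walk of }\mathcal F\text{ is positive at some time}\le\ell\text{ and at some time}\ge\ell.\tag{2}$$

Divide $2^{[n]}$ into classes according to the function $|g_A|$. The walks in a class have the same zeros, and $\ell$ is not a zero. We show that $w(\mathcal F\cap\mathcal C)\le w(\mathcal A_r\cap\mathcal C)$ for each class $\mathcal C$.

If there is no zero before $\ell$, the walks are negative on $[0,\ell]$, so $\mathcal F\cap\mathcal C=\emptyset$ by (2). If there is no zero after $\ell$, each walk has constant sign on $[\ell,n]$, so $\mathcal F\cap\mathcal C\subseteq\mathcal A_r$ by (2).

Otherwise let $a<\ell<b$ be the first and last zeros. Let $\mathcal C^-=\{A\in\mathcal C:g_A(n)\le0\}$. Negating the walk on $[a,n]$ is an involution of $\mathcal C$, and negating it on $[a,b]$ is an involution of $\mathcal C^-$. For either involution, two paired walks have a non-positive sum everywhere and opposite signs at $\ell$. Hence $\mathcal F$ contains at most half of each of $\mathcal C$ and $\mathcal C^-$, while $\mathcal A_r$ contains exactly half of each.

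Let $e$ be the common value of $|g_A(n)|$ on $\mathcal C$. Every family $\mathcal G$ satisfies
$$w(\mathcal G\cap\mathcal C)=v(e)\,|\mathcal G\cap\mathcal C|+\big(v(-e)-v(e)\big)\,|\mathcal G\cap\mathcal C^-|.$$
Both coefficients are non-negative by (1), and the claim follows. ∎

By Lemma 6, it is enough to prove Theorem 3 for compatible families. By Lemmas 7 and 8, some compatible family of maximum weight is stable. Lemma 9 completes the proof. ∎

## 3. From common blocks to common singletons

The splitting operation of Ku and Renshaw [13] changes the number of blocks, so it cannot be used in $\Pi(n,k)$. We give a substitute that works for all parameters.

**Proposition 10.** *Let $1\le t<k\le n$. For every $t$-intersecting $\mathcal F\subseteq\Pi(n,k)$ there is a family in $\Pi(n,k)$ of the same size in which any two members, not necessarily distinct, share $t$ singletons.*

*Proof.* Let $D(P)$ denote the block of $P$ containing $n$.

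**Step 1: a compression.** Fix $u<n$. For $P\in\mathcal F$ with $u\notin D(P)$, let $C(P)$ be the block containing $u$. Let $\rho(P)$ be the set of the other $k-2$ blocks. The members with a given $\rho$ form a *fibre*. Within a fibre $C(P)\cup D(P)$ is constant, so either of $C(P)$ and $D(P)$ determines $P$.

Let $I_\rho$ be the intersection of the blocks $C(P)$ over the fibre. In each member of the fibre, move $I_\rho\setminus\{u\}$ from $C(P)$ to $D(P)$. Do this in all fibres, and leave the members with $u\in D(P)$ unchanged. This map is injective and preserves the number of blocks.

We check that it preserves $t$-intersection. Let $P,Q\in\mathcal F$. If one of them has $u$ and $n$ in the same block, no common block is altered. So suppose they lie in the fibres of $\rho$ and $\rho'$. If $|\rho\cap\rho'|\ge t$, there is nothing to prove. Otherwise, every member of the first fibre agrees with every member of the second in its $C$-block or its $D$-block.

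* Suppose both fibres have one member. Then both images contain $\{u\}$. If $P$ and $Q$ agreed in both blocks, so do their images. So the number of common blocks does not drop.

* Suppose one fibre, say the second, has at least two members. Let $\tilde P$ be any member of the first. The second fibre must consist of exactly two members $Q_1,Q_2$, with $C(Q_1)=C(\tilde P)$ and $D(Q_2)=D(\tilde P)$. Then $C(Q_1)$ is disjoint from $D(Q_2)$, so $C(Q_1)\subseteq C(Q_2)$ and $I_{\rho'}=C(\tilde P)$. As $\tilde P$ was arbitrary, $I_\rho=I_{\rho'}$. The same set is moved in both fibres, so all agreements persist.

Each compression that changes $\mathcal F$ increases $\sum_P|D(P)|$. We may therefore assume that $I_\rho=\{u\}$ for every $u<n$ and every fibre. We claim that then the following holds.

$(*)$ *If $P,Q\in\mathcal F$ share fewer than $t$ singletons, then they share exactly $t-1$, and $D(P)=D(Q)$ is not a singleton.*

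Suppose $P$ and $Q$ share a block $C$ with $|C|\ge2$ and $n\notin C$. Pick distinct $u,x\in C$. For this $u$, the fibre of $P$ has a member $\tilde P$ with $x\in D(\tilde P)$. Neither $C(\tilde P)$ nor $D(\tilde P)$ is a block of $Q$. So passing from $P$ to $\tilde P$ removes $C$ from the common blocks, removes $D(P)$ if it was common, and adds none.

Repeating this, we reach a member of $\mathcal F$ whose common blocks with $Q$ are all common singletons of $P$ and $Q$. Hence $P$ and $Q$ share at least $t$ singletons. So under the hypothesis of $(*)$ no such block $C$ exists, and $(*)$ follows.

**Step 2: the block containing $n$.** Call $P\in\mathcal F$ *eligible* if $|D(P)|\ge2$ and $P$ has another non-singleton block. Choose one such block, and form $\varphi(P)\in\Pi(n,k)$ by moving $D(P)\setminus\{n\}$ into it. Then $\sigma(\varphi(P))=\sigma(P)\cup\{n\}$. Also, $P$ can be recovered from $\varphi(P)$ and $D(P)$.

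Simultaneously replace each eligible $P$ by $\varphi(P)$, except when $\varphi(P)\in\mathcal F$ or another eligible member has the same image. This preserves the size of the family and destroys no singleton.

Suppose $P,Q\in\mathcal F$ share fewer than $t$ singletons, so that $(*)$ applies. If $P$ were not eligible, it would consist of $D(P)$ and $k-1$ singletons. Then $D(Q)=D(P)$ would force $Q=P$, giving $k-1\ge t$ common singletons. So $P$ is eligible.

Suppose $P$ is not replaced. Then there is $P'\in\mathcal F\setminus\{P\}$ with $P'=\varphi(P)$ or $\varphi(P')=\varphi(P)$. In both cases $\sigma(P')\setminus\{n\}=\sigma(P)$ and $D(P')\ne D(P)=D(Q)$. Since $n\notin\sigma(Q)$, the pair $P',Q$ violates $(*)$.

So $P$ is replaced, and likewise $Q$. Their images share the $t-1$ old singletons and $\{n\}$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Put $q=n-k$. The hypothesis of Theorem 1 reads $2q\ge k-t$, so $q\ge1$.

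Let $W(q,b)$ be the number of singleton-free partitions of a $(q+b)$-set into $b$ blocks. It is positive for $1\le b\le q$, and is zero for all other integers $b$. The number of $P\in\Pi(n,k)$ with $\sigma(P)$ equal to a given $i$-set is
$$w_i=W(q,k-i).\tag{3}$$
By Proposition 10, $M(n,k,t)$ is the maximum weight of a $t$-intersecting family of sets. Also $w(\mathcal A_r)=|\mathcal P_r|$. So it remains to show that $w$ is admissible.

**Lemma 11.** *For $q\ge1$ and $b\ge0$ we have $b\,W(q,b+1)\ge(q-b)\,W(q,b)$.*

*Proof.* Use induction on $q$. The cases $b=0$ and $b\ge q$ are trivial, so let $1\le b<q$. Put $x_b=W(q-1,b)$. Distinguishing whether the last element lies in a block of size two gives $W(q,b)=b\,x_b+(q+b-1)x_{b-1}$. By induction,
$$b\,W(q,b+1)\ge\big[(b+1)(q-1-b)+b(q+b)\big]x_b=(2b+1)(q-1)x_b,$$
$$(q-b)W(q,b)\le\big[b(q-b)+(q+b-1)(b-1)\big]x_b=(2b-1)(q-1)x_b.\qquad∎$$

*Proof of Theorem 1.* Let $h=2k-c$. The hypothesis says that $h\le q+1$. If $i>c/2$ and $b=k-i$, then $b<h/2$, $w_i=W(q,b)$ and $w_{c-i}=W(q,h-b)$. When $b\le0$, take $\theta_i=0$. Otherwise take $\theta_i=\psi(b)$, where
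$$\psi(b)=W(q,b)/W(q,h-b)\qquad(1\le b\le h-1).$$
For $1\le b\le h-2$ put $b'=h-1-b$. Since $b+b'\le q$, Lemma 11 gives
$$\frac{\psi(b+1)}{\psi(b)}=\frac{W(q,b+1)}{W(q,b)}\cdot\frac{W(q,b'+1)}{W(q,b')}\ge\frac{(q-b)(q-b')}{bb'}\ge1 .$$
So $\psi$ is non-decreasing. Since $\psi(b)\psi(h-b)=1$, we have $\psi(b)\le1$ for $b<h/2$. Thus $w$ is admissible, and Theorem 3 applies. ∎

*Proof of Corollary 2.* Theorem 1 applies in both cases, so we must show that $|\mathcal P_r|\le|\mathcal P_0|$.

Let $t=1$ and $2n\ge3k-1$. Each $\mathcal A_r$ contains exactly one set from each complementary pair. On each level $i<n/2$ it has at most as many sets as $\mathcal A_0$, by the Erdős–Ko–Rado theorem. Admissibility gives $w_i\ge w_{n-i}$ for these $i$, so $w(\mathcal A_r)\le w(\mathcal A_0)$.

Now let $d=k-t$ and $q\ge d\ln(t+3)$. Recall that $S(q+b,b)=H_q(1,\dots,b)$, where $H_q$ is the complete homogeneous symmetric polynomial of degree $q$. For $2\le b\le d$,
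$$S(q+b,b)\ge H_q(2,\dots,b)\ge\Big(\frac b{b-1}\Big)^qH_q(1,\dots,b-1)\ge(t+3)\,S(q+b-1,b-1).$$
For $r\ge1$ we also have
$$\binom{t+2r}{r}\Big/\binom{t+2r-2}{r-1}=4+\frac{t^2-t-2r}{r(t+r)}\le t+3 .$$
Hence $|\mathcal P_r|\le\binom{t+2r}rS(q+d-r,d-r)\le S(q+d,d)$ for $r<d$. For $r\ge d$, the family $\mathcal P_r$ is empty. ∎

## 5. Proof of Theorem 5

Let $\tilde B_j$ count the singleton-free partitions of a $j$-set. We use the standard identity $\tilde B_j+\tilde B_{j+1}=B_j$.

For distinct $a,b$ in the same block of $P$, let $s_{ab}(P)$ be obtained by splitting off $\{a\}$. If they lie in different blocks, let $s_{ab}(P)=P$. The *splitting* $S_{ab}$ of Ku and Renshaw [13] replaces each member $P$ of a family by $s_{ab}(P)$, unless that partition is already present. It preserves size, and repeated splitting terminates. We need a two-family form of their argument.

**Lemma 12.** *Fix a set $Z$, and call a block good if it avoids $Z$. Suppose every $P\in\mathcal X$ and $Q\in\mathcal Y$ share $s$ good blocks. This remains true after applying $S_{ab}$, with $a,b\notin Z$, to both families. If both families are fixed by all these splittings, every such pair shares $s$ good singletons.*

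*Proof.* If $P$ and $Q$ are both replaced, a common block that is split leaves the common singleton $\{a\}$. Suppose only $P$ is replaced. If $Q$ separates $a$ and $b$, no common block is affected. Otherwise $s_{ab}(Q)\in\mathcal Y$. The common blocks of $P$ and $s_{ab}(Q)$ avoid $a$ and $b$, so they are common to $s_{ab}(P)$ and $Q$.

For the last assertion, take the common good non-singleton blocks of $P$ and $Q$ and split each of them once in $P$. The result lies in $\mathcal X$ and has no new block in common with $Q$. ∎

**Lemma 13.** *Let $|Y|=N\ge2$ and $y\in Y$. Let $\mathcal X,\mathcal Y$ be non-empty families of partitions of $Y$. If every $P\in\mathcal X$ and $Q\in\mathcal Y$ share a block avoiding $y$, then $|\mathcal X|+|\mathcal Y|\le B_N-B_{N-1}+1$.*

*Proof.* Put $m=N-1$. By Lemma 12, we may assume that the two set families $\{\sigma(P)\setminus\{y\}:P\in\mathcal X\}$ and $\{\sigma(Q)\setminus\{y\}:Q\in\mathcal Y\}$ are cross-intersecting. Let $s_i$ be the sum of their numbers of $i$-sets. Then $s_0=0$ and $s_m\le2$.

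Let $1\le i\le m/2$. The bipartite disjointness graph on two copies of the $i$-subsets of $Y\setminus\{y\}$ is regular of positive degree. It therefore has a perfect matching, so $s_i\le\binom mi$. Taking complements gives $s_i+s_{m-i}\le2\binom mi$.

Each $i$-set arises from $\tilde B_{m-i}+\tilde B_{m-i+1}=B_{m-i}$ partitions of $Y$, and this number is non-increasing in $i$. Hence
$$|\mathcal X|+|\mathcal Y|\le1+\sum_{i=1}^m\binom miB_{m-i}=B_N-B_{N-1}+1.\qquad∎$$

Now put $N=n-t\ge3$ and $w_i=\tilde B_{n-i}$. Then $w(\mathcal G)$ counts the $P\in\Pi(n)$ with $\sigma(P)\in\mathcal G$. The Ku–Wong family corresponds to the $t$-intersecting family
$$\mathcal H=\{A\supseteq[t]:A\cap\{t+1,\dots,n-1\}\ne\emptyset\}\cup\{[n]\setminus\{i\},\ [n]\setminus\{i,n\}:i\in[t]\},$$
which has weight $B_N-B_{N-1}+t$.

Both $\mathcal H$ and each $\mathcal A_r$ with $r\ge1$ contain all the sets $[n]\setminus\{i,n\}$ with $i<n$. So the corresponding families of partitions have no common block. This proves the lower bound. For the upper bound, let $\mathcal F\subseteq\Pi(n)$ be non-trivial and $t$-intersecting.

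**Step 1: splitting.** Apply splittings to $\mathcal F$. Suppose that at some point $\mathcal F$ is still non-trivial, but $S_{ab}(\mathcal F)$ has a set $T$ of $t$ common singletons. Then $T$ meets $\{a,b\}$, and the points of $T\setminus\{a,b\}$ are singletons in all members of $\mathcal F$.

Put $Y=[n]\setminus T$. The partitions $P$ and $s_{ab}(P)$ have the same restriction to $Y$, so restriction to $Y$ is injective on $\mathcal F$. Let $\mathcal X$ consist of the restrictions of the members that separate $a$ and $b$. Let $\mathcal Y\neq\emptyset$ consist of the restrictions of the other members.

If $\mathcal X=\emptyset$, each member of $\mathcal F$ has at most $t-1$ blocks inside $T$, so $\mathcal Y$ is $1$-intersecting. By [13], a $1$-intersecting family of partitions of an $N$-set, $N\ge 2$, has at most $B_{N-1}$ members. Thus $|\mathcal F|\le B_{N-1}\le B_N-B_{N-1}$.

If $\mathcal X\ne\emptyset$, Lemma 13 applies:

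* If $\{a,b\}\setminus T=\{y\}$, two members of opposite kinds share only $t-1$ blocks meeting $T\cup\{y\}$. So they share a block inside $Y\setminus\{y\}$.
* If $a,b\in T$, two members of opposite kinds share two blocks inside $Y$. So any $y\in Y$ will do.

In every case $|\mathcal F|\le w(\mathcal H)$. We may therefore assume that splitting ends at a non-trivial family. By Lemma 12, its singleton sets form a $t$-intersecting family $\mathcal G$. This family has $|\bigcap\mathcal G|<t$, has no $(n-1)$-sets, and satisfies $|\mathcal F|\le w(\mathcal G)$.

**Step 2: shifting.** Apply shifts to $\mathcal G$. Suppose that the next shift, replacing $b$ by $a$, would be the first to create a common $t$-set $T$. Then $a\in T$ and $b\notin T$. Every member contains $T\setminus\{a\}$ and at least one of $a,b$. Since $|\bigcap\mathcal G|<t$, some members contain $a$ and some do not. Two members of opposite kinds meet outside $T\cup\{b\}$.

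Take all partitions $P$ with $\sigma(P)\in\mathcal G$, interchange $a$ and $b$ in those with $a\notin\sigma(P)$, and delete $T$. Lemma 13, applied to the two kinds with $y=b$, gives $w(\mathcal G)\le w(\mathcal H)$.

So we may assume that $\mathcal G$ is shifted, hence compatible, and has a member $A\not\supseteq[t]$. Then $|A|\le n-2$. The set $K=[n]\setminus\{t,n\}$ satisfies $g_K\ge g_A$, so $\mathcal G\cup\{K\}$ is compatible.

**Step 3: compatible families containing $K$.** It remains to show that every such family has weight at most $\max\{w(\mathcal H),\max_{r\ge1}w(\mathcal A_r)\}$. The set $[n]$ belongs to all these candidates, so we may change $w_n$ to $0$. The weights are then non-increasing, hence admissible. By continuity, it suffices to prove the assertion for strictly admissible weights.

Among compatible families containing $K$, choose $\mathcal G$ of maximum weight and then of minimum area. By maximality, if $A\in\mathcal G$ and $g_B\ge g_A$, then $B\in\mathcal G$.

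The peaks of $K$ are at $n-1$ and, if $t\ge2$, at $t-1$. All walks are non-positive before time $t$, so lowering the peak at $t-1$ does not affect compatibility. Hence $K^{t-1}\in\mathcal G$ when $t\ge2$.

* Suppose $K^{n-1}=[n]\setminus\{t,n-1\}$ lies in $\mathcal G$. Then $K$ is in no $\mathcal D_{j,z}$, so every $\mathcal G_{j,z}$ contains $K$. By Lemmas 7 and 8, $\mathcal G$ is stable. Since $K\notin\mathcal A_0$, Lemma 9 gives $w(\mathcal G)\le w(\mathcal A_r)$ for some $r\ge1$.

* Suppose $K^{n-1}\notin\mathcal G$. Then no member misses both a point of $[t]$ and a second point of $[n-1]$, since its walk would lie weakly below that of $K^{n-1}$. Each member containing $[t]$ shares $t$ points with $K$, so it meets $\{t+1,\dots,n-1\}$. Thus $\mathcal G\subseteq\mathcal H$.

This proves Theorem 5. ∎

## 6. The remaining range

Every partition in $\Pi(n,k)$ has at least $2k-n$ singletons. So if $2n<3k-t$, a partition with $k-1$ singletons $t$-intersects every member of $\Pi(n,k)$, and the conclusion of Theorem 1 can fail.

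For example, let $(n,k,t)=(11,8,1)$, so that $2n=3k-t-1$. The non-zero weights in (3) are $w_5=15$, $w_6=10$ and $w_7=1$. The families $\mathcal P_0,\dots,\mathcal P_5$ have sizes
$$5880,\ 5838,\ 5790,\ 5720,\ 5580,\ 4950 .$$
Adding to $\mathcal P_0$ the other $120$ partitions with seven singletons gives an intersecting family of size $6000$.

This suggests considering the $t$-intersecting families
$$\mathcal A_{r,i}=\{A\in\mathcal A_r:|A|\ge i\}\cup\{A:|A|\ge n+t-i\},\qquad t\le i\le(n+t)/2 .$$
For $t=1$, P. L. Erdős, Frankl and Katona [6] proved that every non-negative size-dependent weight is maximized by some $\mathcal A_{0,i}$. Proposition 10 therefore gives
$$M(n,k,1)=\max_i w(\mathcal A_{0,i})\qquad\text{for all }n>k\ge2,$$
with $w$ as in (3).

For $t\ge2$ and $2n<3k-t$ we have not determined $M(n,k,t)$. We conjecture that every non-negative size-dependent weight is maximized by some $\mathcal A_{r,i}$. By Proposition 10, this would settle the remaining range.

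## References

1. R. Ahlswede, C. Bey, K. Engel, L. H. Khachatrian, The $t$-intersection problem in the truncated Boolean lattice, *European J. Combin.* 23 (2002), 471–487.
2. R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997), 125–136.
3. R. Ahlswede, L. H. Khachatrian, A pushing-pulling method: new proofs of intersection theorems, *Combinatorica* 19 (1999), 1–15.
4. C. Bey, K. Engel, Old and new results for the weighted $t$-intersection problem via AK-methods, in *Numbers, Information and Complexity*, Kluwer, 2000.
5. V. Blinovsky, Complete intersection theorem and complete nontrivial-intersection theorem for systems of set partitions, arXiv:1308.0324.
6. P. L. Erdős, P. Frankl, G. O. H. Katona, Extremal hypergraph problems and convex hulls, *Combinatorica* 5 (1985), 11–26.
7. P. L. Erdős, L. A. Székely, Erdős–Ko–Rado theorems of higher order, in *Numbers, Information and Complexity*, Kluwer, 2000.
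8. Y. Filmus, The weighted complete intersection theorem, *J. Combin. Theory Ser. A* 151 (2017), 84–101.
9. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, Cambridge University Press, 81–110.
10. J. Gu, B. Wu, Extremal $t$-intersecting families in the truncated Boolean lattice, arXiv:2611.25346.
11. G. O. H. Katona, Around the Complete Intersection Theorem, arXiv:1602.02634.
12. N. Keller, A. Kupavskii, N. Lifshitz, O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.
13. C. Y. Ku, D. Renshaw, Erdős–Ko–Rado theorems for permutations and set partitions, *J. Combin. Theory Ser. A* 115 (2008), 1008–1020.
14. C. Y. Ku, K. B. Wong, An analogue of the Hilton–Milner theorem for set partitions, *J. Combin. Theory Ser. A* 120 (2013), 1508–1520.
15. A. Kupavskii, Erdős–Ko–Rado type results for partitions via spread approximations, arXiv:2309.00097.
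16. J. Wen, B. Lv, Erdős–Ko–Rado theorem and Hilton–Milner type theorem for $k$-partitions, arXiv:2510.20251.
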